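\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BGbar}{\overline{\mathrm{B}\Gamma}}

\title[Flat bundles over $3$-manifolds]{On flat manifold bundles over $3$-manifolds, without Thurston's simplicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nariman's theorem that the third rational homology of $\B\Diff_0(M)$ is carried by flat bundles when $\dim M\not\equiv 1\bmod 4$. The proof keeps the Mather--Thurston theorem, but it uses neither the perfectness of diffeomorphism groups nor any spectral sequence. In a separate section we remove the hypothesis on the dimension.
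\end{abstract}

\maketitle

\section{Introduction}

Smooth Haefliger structures of codimension $n$ are singular foliations that can be pulled back along arbitrary maps. They have a classifying space $\B\Gamma_n$, and their normal bundles define a map
\[
\nu\colon \B\Gamma_n\to \mathrm{BGL}_n(\bR)
\]
with homotopy fiber $\BGbar_n$. Haefliger \cite{Ha} deduced from the Gromov--Phillips theorem that this fiber is $n$-connected. Thurston \cite{Th} gained one more degree from his work on the perfectness and simplicity of diffeomorphism groups, which rests on Herman's small divisor theorem for the torus. The expected connectivity is $2n$. The Mather--Thurston theorem turns this expectation into a statement about the map
\[
\eta\colon \B\Diff^{\delta}(M)\to \B\Diff(M),
\]
where $\delta$ indicates the discrete topology.

\begin{conj}[Haefliger--Thurston]
For a closed oriented $n$-manifold $M$, the map $\eta_*$ is bijective on $H_j$ for $j\le n$ and onto for $j=n+1$.
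\end{conj}

\subsection{On surjectivity in degree three}
Surjectivity means that every $M$-bundle over a cycle is homologous to a flat one. Thurston's theorem gives this in degrees at most two. In the next degree, Nariman \cite[\S1.1]{N1} proved the following for the identity component $\Diff_0(M)$.

\begin{thm}[Nariman]\label{main}
If $M$ is a closed smooth $n$-manifold and $n\not\equiv 1\bmod 4$, then
\[
\eta_*\colon H_3(\B\Diff_0^{\delta}(M);\bQ)\to H_3(\B\Diff_0(M);\bQ)
\]
is onto.
\end{thm}

His proof combines the Mather--Thurston theorem with Thurston's $(n+1)$-connectivity to identify the second homology of the fiber of $\eta$ with $H_{n+2}(\BGbar_n)$. It then compares differentials in the Serre spectral sequences of $\eta$ and of $\nu$.

We show that Thurston's connectivity theorem, and with it the analysis behind perfectness, can be left out. The identification of homology groups and the two spectral sequences are not needed either. The group $\Diff_0(M)$ acts on the space of Haefliger structures with normal bundle $TM$, and we observe that \emph{rationally, the orbit map factors through a $2$-connected space}. The Mather--Thurston theorem, used in the same degree as in \cite{N1}, converts this into a flat bundle.

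For $n\equiv 0,3\bmod 4$ the factorization comes from counting degrees of characteristic classes. For $n\equiv 2\bmod 4$ we also use one line bundle on a torus. The manifold $M$ need not be orientable.

Nariman expected the hypothesis on $n$ to be superfluous. We confirm this in Section \ref{rest}. That section does quote Thurston's theorem, and it plays no part in the proof of Theorem \ref{main}.

\begin{thm}\label{all}
The conclusion of Theorem \ref{main} also holds when $n\equiv 1\bmod 4$.
\end{thm}

\subsection{On earlier work}
The reduction to $\pi_3(\B\Diff_0(M))$ and the use of the vanishing of $H^{n+3}(\BSO_n;\bQ)$ are taken from \cite{N1}. The plan of first finding a Haefliger structure and then modifying the base is carried out for bundles over surfaces by Meigniez \cite[\S1.2]{Me1}. Detecting Pontryagin classes on products of Haefliger structures goes back to Lawson \cite[p.~397]{La} and was developed by Hurder \cite[\S2]{Hu}, whose factors come from Thurston's theorem. Our replacement for those factors is the familiar prequantum line bundle of a Lagrangian torus fibration.

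\begin{rem}
The preprint \cite{Me2} announces surjectivity of $\eta_*$ through degree $n$. The later survey \cite{N2} still gives Thurston's bound as the known connectivity, and we use nothing from \cite{Me2}.
\end{rem}

\section{From bundles over the $3$-sphere to flat bundles}

\subsection{Background}
Let $n\geq 1$ and $G=\Diff_0(M)$. Let $B=\mathrm{BGL}_n(\bR)$ be the Grassmannian with its usual cells, and let $\gamma$ be its universal bundle. We regard $\nu$ as a fibration. A vector bundle \emph{carries a Haefliger structure} if its classifying map lifts through $\nu$. Trivial bundles and normal bundles of foliations do, and the property is preserved by pullbacks and direct sums.

For a bundle $\xi$ of rank $n$, let $\Bun(\xi)$ be the space of bundle maps $TM\to\xi$ that are isomorphisms on fibers. The group $G$ acts on it by $u\mapsto u\circ Dg$. The space $\Bun(\gamma)$ is weakly contractible, so
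\[
\cS=\Bun(\nu^*\gamma)
\]
is weakly equivalent to the space of lifts through $\nu$ of the classifying map of $TM$. This is the space of sections of a fibration over $M$ with fiber $\BGbar_n$.

A \emph{foliated product} over a manifold $V$ is a codimension $n$ foliation of $V\times M$ transverse to the fibers $\{v\}\times M$. Its normal bundle is the pullback of $TM$, so it has a classifying map $V\to\cS$. We quote two facts about foliations.

\begin{itemize}
\item[(H)] \emph{The space $\BGbar_n$ is $n$-connected} \cite{Ha}.
\item[(MT)] \emph{If the classifying map $S^2\to\cS$ of a foliated product is nullhomotopic, then that foliated product is the boundary of a foliated product over a compact oriented $3$-manifold.}
\end{itemize}

Statement (MT) follows from the injectivity on $H_2$ of the Mather--Thurston homology isomorphism \cite{Th,Ma}. The geometric form is proved directly in \cite[\S1.2]{Me1}. Neither (H) nor (MT) depends on perfectness.

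Let $\nu_\bQ$ be the fiberwise rationalization of $\nu$ \cite[I.8]{BK}. It is a fibration over $B$ that receives a map from $\nu$, and on fibers this map is the rationalization $\BGbar_n\to F$. Put $\cS_\bQ=\Bun(\nu_\bQ^*\gamma)$. By (H), the fiber $F$ is $n$-connected, so $\cS_\bQ$ is path connected. The $G$-map $\cS\to\cS_\bQ$ induces an isomorphism
\begin{equation}\label{loc}
\pi_2(\cS)\otimes\bQ\cong\pi_2(\cS_\bQ).
\end{equation}
This is standard \cite{Mo}: induct over the cells of $M$ with the five lemma, a $j$-cell contributing the fiber $\Omega^j\BGbar_n$.

\subsection{An example on the torus}\label{torus}
For Theorem \ref{main}, this subsection is needed only when $n\equiv 2\bmod 4$.

Give the torus $T^{2a}$ coordinates $(s,t)\in(\bR/\bZ)^a\times(\bR/\bZ)^a$. Let $L$ be a Hermitian line bundle with a connection whose Chern form is $\sum_j ds_j\wedge dt_j$, so that $c_1(L)^a\neq0$. The connection is flat on each subtorus $t=\mathrm{const}$. The horizontal lifts of these subtori therefore foliate the total space of $L$, with codimension $a+2$. Restricting to the zero section, we see that \emph{$L\oplus\bR^a$ carries a Haefliger structure}.

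\begin{lem}\label{detect}
Let $P$ be a nonzero rational polynomial in the Pontryagin classes, of degree $4k$, and let $n\geq 3k$. Then $P(\xi)\ne0$ for some oriented bundle $\xi$ of rank $n$ that carries a Haefliger structure.
\end{lem}

\begin{proof}
For each $i\geq1$ there is a complex line bundle $L_i$ over a closed $4i$-manifold $X_i$ such that $c_1(L_i)^{2i}\neq0$ and $L_i\oplus\bR^{3i-2}$ carries a Haefliger structure. For $i\geq2$, take the example above with $a=2i\le 3i-2$. For $i=1$, take the tautological bundle over $\bC P^2$. By (H), every rank $3$ bundle over a $4$-complex carries a Haefliger structure.

Write $P$ as a symmetric polynomial of degree $k$ in $y_1,\dots,y_k$, with $p_r$ the $r$-th elementary symmetric function. Choose a monomial $y_1^{i_1}\cdots y_\ell^{i_\ell}$, with all $i_j\geq1$, whose coefficient is nonzero. Over $X_{i_1}\times\dots\times X_{i_\ell}$, the bundle
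\[
\xi=L_{i_1}\oplus\dots\oplus L_{i_\ell}\oplus\bR^{n-2\ell}
\]
carries a Haefliger structure, because $n\geq 3k=\sum_j 3i_j$. To compute $P(\xi)$, substitute $y_j=c_1(L_{i_j})^2$ for $j\le\ell$ and $y_j=0$ otherwise. Then $y_j^{i_j+1}=0$ for $j\le \ell$, so only the chosen monomial survives, and $P(\xi)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{sec}
If $n\geq3$ and $n\not\equiv1\bmod4$, then $\nu_\bQ$ has a section over the $(n+3)$-skeleton of $B$.
\end{prop}

\begin{proof}
Since $F$ is $n$-connected, the obstructions lie in $H^j(B;\pi_{j-1}F)$ for $j=n+2$ and $j=n+3$, with local coefficients. By transfer, this group embeds in $H^j(\BSO_n;\bQ)\otimes\pi_{j-1}F$. Every rational class of $\BSO_n$ has the form $P+eP'$, where $P$ and $P'$ are Pontryagin polynomials and $e$ is the Euler class. In our two degrees $P'$ would have degree $2$ or $3$, so only $P$ can occur, and the group vanishes unless $4$ divides $j$. This leaves only the primary obstruction, in the case $n+2=4k$.

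In that case $k\geq2$, so $n\geq3k$. If the obstruction were nonzero, some linear functional on $\pi_{n+1}F$ would send it to a nonzero Pontryagin polynomial $P$ of degree $4k$. By naturality of the primary obstruction, $P$ would vanish on every oriented rank $n$ bundle that carries a Haefliger structure. This contradicts Lemma \ref{detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\B G$ is simply connected, the Hurewicz map $h\colon\pi_2(G)=\pi_3(\B G)\to H_3(\B G;\bZ)$ is onto. It is therefore enough to show, for each $\alpha\in\pi_2(G)$, that a positive multiple of $h(\alpha)$ lies in the image of $\eta_*$. For $n\le2$ there is nothing to prove, as $\pi_2(G)=0$ (see \cite{Gr} for surfaces). Assume $n\geq3$.

\emph{The orbit map.} Let $u\in\cS$ classify the foliation of $M$ by points, and define $\omega\colon G\to\cS$ by $\omega(g)=u\circ Dg$. Let $\gamma'$ be the restriction of $\gamma$ to the $(n+3)$-skeleton. Since $\Bun(\gamma)$ is weakly contractible and $\dim(D^3\times M)=n+3$, cellular approximation shows that $\Bun(\gamma')$ is $2$-connected. The section from Proposition \ref{sec} gives a $G$-map
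\[
\Bun(\gamma')\to\cS_\bQ.
\]
The orbit map $G\to\cS_\bQ$ of a point in its image factors through $\Bun(\gamma')$, so it is zero on $\pi_2$. All orbit maps are homotopic, because $\cS_\bQ$ is path connected. By \eqref{loc}, it follows that $\omega_*(m\alpha)=0$ for some $m\geq1$.

\emph{The flat bundle.} Represent $m\alpha$ by a smooth family $\phi\colon S^2\to G$. The level sets of $(v,x)\mapsto\phi_v(x)$ form a foliated product over $S^2$. Its classifying map is $\omega\circ\phi$, which is nullhomotopic. By (MT), it extends to a foliated product over a compact oriented $W$ with $\partial W=S^2$. After pulling back along a self-map of $W$, we may assume that the extension is constant along a collar.

Give $D^3\times M$ the horizontal foliation. The map $(v,x)\mapsto(v,\phi_v(x))$ matches the two boundary foliations, so
\[
(W\times M)\cup_\phi(D^3\times M)\longrightarrow N=W\cup D^3
\]
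is a flat bundle with holonomy in $G$. Extending the identity of $S^2$ to a map $W\to D^3$ gives a degree one map $N\to D^3\cup D^3=S^3$. Our flat bundle is the pullback along this map of the bundle clutched by $\phi$. Hence its class in $H_3(\B G^\delta;\bZ)$ maps to $h(m\alpha)$.
\end{proof}

\begin{rem}
A reader willing to quote Thurston's theorem has $\pi_{n+1}F=0$. For that reader, Subsection \ref{torus}, the second paragraph of the proof of Proposition \ref{sec}, and the separate treatment of surfaces can all be deleted.
\end{rem}

\section{Further discussion: the remaining dimensions}\label{rest}

\begin{proof}[Proof of Theorem \ref{all}]
The congruence was used only in Proposition \ref{sec}, and $\pi_2(G)=0$ when $n=1$. So it suffices to extend that proposition to $n=4k-3$ with $k\geq2$. We now use Thurston's theorem that $\BGbar_n$ is $(n+1)$-connected \cite{Th}. There is then a single obstruction, which is primary and has degree $n+3=4k$. As before, it vanishes if the conclusion of Lemma \ref{detect} holds for this $n$ and $k$. For $k\geq3$ we have $n\geq3k$, and we are done.

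It remains to treat $n=5$ and $P=\lambda(y_1^2+y_2^2)+\mu y_1y_2$. By Thurston's theorem, the line bundle $L_1$ over $\bC P^2$ itself carries a Haefliger structure. If $\mu\neq0$, take $\xi=L_1\oplus L_1\oplus\bR$ over $\bC P^2\times\bC P^2$. If $\lambda\neq0$, it is enough to find a line bundle $K$ with $c_1(K)^4\neq0$ such that $K\oplus\bR^3$ carries a Haefliger structure.

Take $L\to T^6$ as in Subsection \ref{torus}, and let $X$ be the $S^2$-bundle obtained from $L$ by adding a section at infinity. Locally, $L$ has unit sections that are parallel along the subtori $t=\mathrm{const}$. Each gives a fiber coordinate $z\in\bC\cup\{\infty\}$, and two such coordinates are locally related by $z'=g(t)z$ with $|g|=1$. Consider the local maps from $X$ to $\bR^3\times\bC$ given by
\[
(t,z^2)\quad\text{where } z\neq\infty,\qquad\qquad (t,1/z)\quad\text{where } z\neq0.
\]
Up to translations in $t$, they differ on overlaps by the local diffeomorphisms sending $(t,w)$ to
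\[
(t,g^2w),\qquad (t,g^{-1}w),\qquad\text{or}\qquad (t,g^2w^{-2})\ \text{ with } w\neq0,
\]
and by local inverses of these. The local maps are open, so the transition germs are unique and satisfy the cocycle condition. They define a Haefliger structure on $X$. Their derivatives are complex linear on $\bC$ and induce the identity on the quotient $\bR^3$. So the normal bundle is $K\oplus\bR^3$ for a complex line bundle $K$.

Differentiating the local maps along the global vertical field $z\,\partial_z$ gives a section of $K$, with local expressions $2z^2$ and $-1/z$. Hence $c_1(K)=2x_0+x_\infty$, where $x_0$ and $x_\infty$ are Poincar\'e dual to the sections at zero and at infinity. These sections are disjoint and have normal bundles $L$ and $L^{-1}$. Therefore
\[
\langle c_1(K)^4,[X]\rangle=(16-1)\,\langle c_1(L)^3,[T^6]\rangle\neq0.\qedhere
\]
\end{proof}

\end{document}
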